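\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\pp}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Non commutative functional calculus:\\ joint spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 2$ we construct $n$ bounded self-adjoint operators, no two of which commute, that have a signed joint spectral measure and hence a functional calculus for all bounded Borel functions. Every bounded self-adjoint pair is a strong resolvent limit of (unbounded) pairs with such a measure. We also determine the scale invariant gauge fields that have one, and show that its existence forces commutativity in finite von Neumann algebras and for seminormal pairs.
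\end{abstract}

\section{Introduction}

Let $H$ be a complex Hilbert space, let $A=(A_1,\dots,A_n)$ be bounded self-adjoint operators on $H$, and put $A(\xi)=\sum_j\xi_jA_j$ for $\xi\in\rr^n$. When the operators commute, the spectral theorem provides an operator valued measure $E$ on $\rr^n$, and one sets
$$
f(A)=\int_{\rr^n}f(x)\,dE(x)
$$
for every bounded Borel function $f$. This calculus is bounded, and it contains the spectral theorem for each linear combination of the operators:
\begin{equation}\label{two}
\|f(A)\|\leq C\sup|f|,\qquad\quad f(A)=g(A(\xi))\ \ {\rm if}\ \ f(x)=g(\xi\cdot x).
\end{equation}

For operators that do not commute there are two well developed substitutes. The first assembles them into one quaternionic or Clifford operator $T$. Colombo, Gentili, Sabadini and Struppa \cite{cgss} introduced the $S$-spectrum of a quaternionic operator and defined $f(T)$ for slice regular $f$. The extension to $n$-tuples, which they proposed, appeared in \cite{css}, and spectral theorems for normal $T$ were proved in \cite{ack,ck}. These calculi apply to slice functions, which are determined by their values on one plane. They do not give a meaning to a general function of the $n$ components.

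The second substitute keeps the second property in (\ref{two}). Then $e^{i\xi\cdot x}$ must go to $e^{iA(\xi)}$, and Fourier inversion leads to the Weyl calculus \cite{taylor,anderson}. It is an operator valued distribution, and it underlies the monogenic calculus of \cite{jefferies}. Its matrix elements are the Wigner distributions of the observables $A_j$, see \cite{sw}. The known general estimates for $f(A)$ involve derivatives of $f$. Thus there is a spectral theorem in the sense of (\ref{two}) exactly when this distribution is a measure, and the question is whether this can happen without commutativity.

The earlier results known to us all point to a negative answer. Nelson \cite[\S 14]{nelson} proved that a positive $E$ exists only for commuting operators. For matrices even a signed $E$ forces commutativity, by the theorems of Brenner \cite{brenner} and Ricker \cite{ricker}. For position and momentum, bounded functions can give unbounded operators \cite{daub}.

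We show that the answer is positive. For every $n\geq2$ there is a bounded tuple for which (\ref{two}) holds with $C=8$, although $A(\xi)$ and $A(\eta)$ commute only when $\xi$ and $\eta$ are linearly dependent (Theorem \ref{main}). To our knowledge these are the first noncommuting examples. The construction rests on Clifford analysis. We split $L^2$ of a domain into the monogenic functions and the range of the Dirac operator, and let a unit vector $\theta$ act differently on the two parts. Conjugating the multiplication by $\theta\cdot x$ with this action gives an operator which is still linear in $\theta$.

The phenomenon is not confined to special operators. Pairs with a joint spectral measure are strongly dense among all bounded self-adjoint pairs (Theorem \ref{dense}). For the covariant derivatives of a scale invariant gauge field we obtain a necessary and sufficient condition (Theorem \ref{gauge}), and for quaternionic monopoles it says that a coupling constant is an integer. Section 4 contains general necessary conditions. One of them extends the result of Brenner and Ricker from matrices to all finite von Neumann algebras (Theorem \ref{trace}).

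The results have the following limits. The calculus cannot be multiplicative, although in Theorem \ref{main} it is multiplicative modulo compact operators. The density theorem concerns pairs only, and its approximants are unbounded. We do not classify all tuples with a joint spectral measure.

\section{Monogenic functions and systems of self-adjoint operators}

\subsection{\it Monogenic functions.}

Let $n\geq2$, and let $\cc_n$ be the complex Clifford algebra with generators $e_1,\dots,e_n$ and relations $e_je_k+e_ke_j=-2\delta_{jk}$. We use the Hermitian product for which the ordered products of generators are orthonormal. All Hermitian products are linear in the first argument. A vector $\xi\in\rr^n$ is identified with $\sum\xi_je_j$. Left and right multiplication by $\xi$ are skew-adjoint, and they are unitary if $|\xi|=1$. The operators
$$
Dv=\sum_je_j\,\pp_jv,\qquad D_rv=\sum_j(\pp_jv)\,e_j
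$$
are symmetric, and each has square $-\Delta$.

Fix a bounded Lipschitz domain $\Omega\subset\rr^n$. We write $L^2$ and $H^1_0$ for the usual spaces of $\cc_n$-valued functions on $\Omega$. Then
\begin{equation}\label{iso}
\|Dv\|=\|D_rv\|=\|\nabla v\|,\qquad v\in H^1_0,
\end{equation}
and we take this as the norm of $H_0^1$. The closed subspace $DH_0^1$ has as orthogonal complement the space $\cM=\{\phi\in L^2: D\phi=0\}$ of monogenic functions. This is the well known decomposition (see \cite{gsp})
\begin{equation}\label{hodge}
L^2=\cM\oplus DH^1_0 .
\end{equation}
The elements of $\cM$ are harmonic, hence smooth, and $\cM$ is invariant under right multiplication by constants.

Let $d(x)$ be the distance from $x$ to $\pp\Omega$. Hardy's inequality states that
\begin{equation}\label{hardy}
\|v/d\|\leq c_\Omega\|\nabla v\|,\qquad v\in H_0^1,
\end{equation}
and one can take $c_\Omega=2$ if $\Omega$ is convex, see \cite{mmp}.

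\begin{lemma}\label{cacc}
If $\phi\in\cM$, then $\|d\,D_r\phi\|\leq2\|\phi\|$.
\end{lemma}
\begin{proof}
Let $\chi=\max(d-\varepsilon,0)$. By (\ref{iso}),
$$
\|D_r(\chi\phi)\|=\|D(\chi\phi)\|=\|(\nabla\chi)\phi\|\leq\|\phi\|.
$$
Since $\chi D_r\phi=D_r(\chi\phi)-\phi\nabla\chi$, we get $\|\chi D_r\phi\|\leq2\|\phi\|$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{\it Systems of self-adjoint operators.}

\begin{definition}
A system on $H$ is a family of self-adjoint operators $A(\xi)$, $\xi\in\rr^n$, which have a common core on which $A(\xi)$ is linear in $\xi$. We write $A_j=A(e_j)$ and $U(\xi)=e^{iA(\xi)}$. The system is bounded if the $A_j$ are bounded.
\end{definition}

Convergence on a common core implies strong resolvent convergence, so $U$ is strongly continuous. For a bounded system, $C^*(A)$ denotes the unital $C^*$-algebra generated by the $A_j$. The Weyl calculus is defined by
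\begin{equation}\label{weyl}
f(A)=\int\gamma(\xi)U(\xi)\,d\xi\qquad{\rm for}\qquad f(x)=\int\gamma(\xi)e^{i\xi\cdot x}\,d\xi,\quad\gamma\in L^1(\rr^n).
\end{equation}

\begin{definition}
A joint spectral measure for $A$ is a map $E$ from the Borel sets of $\rr^n$ to the bounded operators on $H$ such that $\mu_{u,u'}=\la E(\cdot)u,u'\ra$ is a complex measure for all $u,u'\in H$, and
$$
E(\{x:\ \xi\cdot x\in S\})=1_S(A(\xi))
$$
for every $\xi\in\rr^n$ and every Borel set $S\subseteq\rr$.
\end{definition}

\begin{prop}\label{equiv}
The following conditions on a system are equivalent.
\begin{itemize}
\item[(a)] It has a joint spectral measure.
\item[(b)] For all $u,u'$ there is a complex measure $\mu_{u,u'}$ such that $\la U(\xi)u,u'\ra=\int e^{i\xi\cdot x}d\mu_{u,u'}$ for all $\xi$.
\item[(c)] There is $C$ such that $\|f(A)\|\leq C\sup|f|$ for all $f$ as in (\ref{weyl}).
\end{itemize}
In this case $E$ is unique, and $f(A)=\int f\,dE$ extends (\ref{weyl}) to a calculus for bounded Borel functions which satisfies (\ref{two}).
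\end{prop}
\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by the uniform boundedness principle. Assume (c). The functions in (\ref{weyl}) are dense in $C_0(\rr^n)$. So there are unique measures $\mu_{u,u'}$, of total variation at most $C\|u\|\|u'\|$, with $\la f(A)u,u'\ra=\int f\,d\mu_{u,u'}$. They are sesquilinear in $u,u'$ and therefore define $E$. Since $\gamma$ is arbitrary, the identity in (b) holds. Replacing $\xi$ by $t\xi$, we see that the image of $E$ under $x\mapsto\xi\cdot x$ is the spectral measure of $A(\xi)$. This proves (a) and (\ref{two}). Uniqueness follows from the identity in (b).
\end{proof}

\begin{remark}\label{inherit}{\rm
If $A$ has a joint spectral measure, so does its restriction to a subspace of $\rr^n$: one takes the image of $E$ under the orthogonal projection. If $A$ is also bounded, then its image under any unital representation of $C^*(A)$ has one, by (c). For commuting operators $E$ is the usual projection valued measure, by uniqueness.}
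\end{remark}

\subsection{\it Time averages.}

We shall use a standard averaging principle, whose proof we include. For bounded self-adjoint operators $X,B$ and $R\neq0$ put
\begin{equation}\label{mean}
B_R=\frac1R\int_0^Re^{-itX}Be^{itX}\,dt .
\end{equation}

\begin{lemma}\label{aver}
Let $B_\infty$ be bounded and self-adjoint, and let $H_0$ be a closed subspace invariant under $B_\infty$. Suppose that $B_Ru\to B_\infty u$ for all $u\in H_0$ as $R\to+\infty$. Then
$$
e^{-iRX}e^{i(RX+B)}u\to e^{iB_\infty}u,\qquad u\in H_0 .
$$
The same holds with $R\to-\infty$.
\end{lemma}
\begin{proof}
For $0\leq s\leq1$ put
$$
Y(s)=e^{-isRX}e^{is(RX+B)},\qquad z(s)=e^{isB_\infty}u,\qquad K(s)=s(B_{sR}-B_\infty),
$$
with $K(0)=0$. Then $Y'=i(K'+B_\infty)Y$, so $\|Y'\|\leq\|B\|$ and $(Y^*z)'=-iY^*K'z$. Integration by parts gives
$$
\|Y(1)^*z(1)-u\|\leq\|K(1)z(1)\|+\int_0^1\big(\|B\|\,\|Kz\|+\|Kz'\|\big)\,ds .
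$$
The operators $K(s)$ are uniformly bounded and tend to zero strongly on $H_0$. Hence the right hand side tends to zero.
\end{proof}

\section{Algebraic properties of the spectral density}

In this section we write down the densities of the measure $E$ directly. The operators will be defined in Section 5 as their first moments.

\begin{definition}
Let $\cH=\cM\oplus H^1_0$. For $u=(\phi,v)$ and $u'=(\psi,w)$ in $\cH$, the spectral density is the function on $\Omega$ given by
\begin{equation}\label{rho}
\rho_{u,u'}=\la\phi,\psi\ra+2\la\nabla v,\nabla w\ra-\la Dv,Dw\ra-\sum_j\pp_j\big(\la\phi e_j,w\ra+\la v,\psi e_j\ra\big).
\end{equation}
Here the products are taken pointwise, and $\la\nabla v,\nabla w\ra=\sum_j\la\pp_jv,\pp_jw\ra$.
\end{definition}

This expression does not depend on the choice of an orthonormal basis of $\rr^n$. It satisfies $\rho_{u',u}=\overline{\rho_{u,u'}}$.

\begin{theorem}\label{L1}
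We have $\|\rho_{u,u'}\|_{L^1(\Omega)}\leq(4+2c_\Omega)\|u\|\|u'\|$.
\end{theorem}
\begin{proof}
Right multiplication by $e_j$ is skew-adjoint, so
\begin{equation}\label{expand}
\sum_j\pp_j\la\phi e_j,w\ra=\la d\,D_r\phi,\,w/d\ra-\la\phi,D_rw\ra .
\end{equation}
By Lemma \ref{cacc}, (\ref{iso}) and (\ref{hardy}), the $L^1$ norm of this function is at most $(2c_\Omega+1)\|\phi\|\|\nabla w\|$. The other mixed term is at most $(2c_\Omega+1)\|\nabla v\|\|\psi\|$. Together they contribute at most $(2c_\Omega+1)\|u\|\|u'\|$. The first three terms of (\ref{rho}) contribute at most $3\|u\|\|u'\|$.
\end{proof}

For a unit vector $\theta\in\rr^n$ define
$$
\Gamma_\theta:\cH\to L^2,\qquad\Gamma_\theta(\phi,v)=\phi\theta+D(\theta v).
$$
By (\ref{iso}) and (\ref{hodge}) this operator is unitary.

\begin{theorem}\label{marginal}
If $f(x)=g(\theta\cdot x)$ with $g\in C^\infty(\rr)$, then
$$
\int_\Omega f\rho_{u,u'}\,dx=\int_\Omega f\,\la\Gamma_\theta u,\Gamma_\theta u'\ra\,dx .
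$$
\end{theorem}
\begin{proof}
By Theorem \ref{L1} we may assume that $v,w$ are smooth with compact support. Choose the basis so that $\theta=e_1$. We treat the four terms of $\la\Gamma_\theta u,\Gamma_\theta u'\ra$ in turn. First, $\la\phi\theta,\psi\theta\ra=\la\phi,\psi\ra$. Next, $D(f\phi\theta)=g'\,\theta\phi\theta$, and therefore
$$
\int f\la\phi\theta,D(\theta w)\ra=\int g'\la\theta\phi\theta,\theta w\ra=\int g'\la\phi\theta,w\ra=\sum_j\int\pp_jf\,\la\phi e_j,w\ra .
$$
An integration by parts gives the corresponding term of (\ref{rho}). The other mixed term is handled in the same way.

For the last term put, for $j<k$,
$$
Q_{jk}=\la e_j\pp_jv,e_k\pp_kw\ra+\la e_k\pp_kv,e_j\pp_jw\ra .
$$
Since $\la e_ka,e_jb\ra=-\la e_ja,e_kb\ra$, this is a divergence:
\begin{equation}\label{null}
Q_{jk}=\pp_j\la e_jv,e_k\pp_kw\ra-\pp_k\la e_jv,e_k\pp_jw\ra .
\end{equation}
In particular $\int fQ_{jk}=0$ for $2\leq j<k$. We have
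\begin{equation}\label{DD}
\la Dv,Dw\ra=\la\nabla v,\nabla w\ra+\sum_{j<k}Q_{jk}.
\end{equation}
On the other hand $D(e_1v)=e_1\big(e_1\pp_1v-\sum_{j\geq2}e_j\pp_jv\big)$, which gives
$$
\la D(e_1v),D(e_1w)\ra=\la\nabla v,\nabla w\ra-\sum_{k\geq2}Q_{1k}+\sum_{2\leq j<k}Q_{jk}.
$$
Adding the last two identities and integrating against $f$, we obtain
$$
\int f\la D(\theta v),D(\theta w)\ra=\int f\big(2\la\nabla v,\nabla w\ra-\la Dv,Dw\ra\big). \qedhere
$$
\end{proof}

Thus the projection of the measure $\rho_{u,u}\,dx$ onto any line is positive. This fails for every plane.

\begin{prop}\label{negative}
For every two dimensional subspace of $\rr^n$ there is $u\in\cH$ such that the orthogonal projection of $\rho_{u,u}\,dx$ onto it is not a positive measure.
\end{prop}
\begin{proof}
Choose coordinates in which the plane is spanned by $e_1,e_2$ and $0\in\Omega$. Let $\phi=x_1-x_2e_1e_2$. Then $D\phi=0$ and $D_r\phi=2e_1$. Let $v=\chi e_1$, where $\chi\in C_c^\infty(\Omega)$, $\chi\geq0$ and $\chi(0)>0$. Put $u_t=(t\phi,v)$ for real $t$. By (\ref{expand}),
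$$
\rho_{u_t,u_t}=t^2|\phi|^2+r_t,
$$
where $r_t\in C_c^\infty(\Omega)$ and $r_t=r_0-4t\chi$ on the set $x_1=x_2=0$. Also $|\phi|^2=x_1^2+x_2^2$. Hence the density of the projected measure is continuous at the origin, and its value there tends to $-\infty$ as $t\to+\infty$.
\end{proof}

\section{The joint spectrum and the asymptotic groups}

We now derive necessary conditions for the existence of a joint spectral measure. They explain why the familiar noncommuting operators do not have one, and the last of them will give the necessity part of Theorem \ref{gauge}.

\begin{definition}(The joint spectrum)
The joint spectrum of a bounded system is
$$
\sigma(A)=\Big\{p\in\rr^n:\ \sum_j(A_j-p_j)^2\ {\it is\ not\ invertible}\Big\}.
$$
\end{definition}

For a general system this set can be empty, as it is for two Pauli matrices.

\begin{lemma}\label{atoms}
Let $A$ be a bounded system with a joint spectral measure, $n\geq2$.
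\begin{itemize}
\item[(a)] Let $P$ be the projection onto $\ker(A_1-\lambda)$. The system $(PA_jP)_{j\geq2}$ on $PH$ has a joint spectral measure. Its matrix elements are the restrictions of the $\mu_{u,u'}$, $u,u'\in PH$, to the hyperplane $x_1=\lambda$.
\item[(b)] If $\|u\|=1$ and $\mu_{u,u}(\{p\})=1$, then $A_ju=p_ju$ for all $j$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\eta\perp e_1$, and use (\ref{mean}) with $X=A_1$ and $B=A(\eta)$. For $u\in PH$ the mean ergodic theorem gives
\begin{equation}\label{ergodic}
B_Ru=\frac1R\int_0^Re^{-it(A_1-\lambda)}Bu\,dt\to PBu .
\end{equation}
So by Lemma \ref{aver}, for $u,u'\in PH$,
$$
\int e^{iR(x_1-\lambda)}e^{i\eta\cdot x}d\mu_{u,u'}=\la e^{-iRA_1}e^{i(RA_1+B)}u,u'\ra\to\la e^{iPBP}u,u'\ra .
$$
The Ces\`aro means in $R$ of the left hand side converge to the integral of $e^{i\eta\cdot x}$ over the hyperplane. Now apply Proposition \ref{equiv}.

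(b) By Fubini's theorem, for almost every unit vector $\theta$ the set $\{x\neq p:\theta\cdot(x-p)=0\}$ is $|\mu_{u,u}|$-null. For such $\theta$ the spectral measure of $A(\theta)$ in the state $u$ has mass $1$ at $\theta\cdot p$. Hence $A(\theta)u=(\theta\cdot p)u$, and these $\theta$ span $\rr^n$.
\end{proof}

\begin{theorem}(Spectral mapping)
If a bounded system has a joint spectral measure, then the spectrum of $A(\xi)$ is $\{\xi\cdot p:p\in\sigma(A)\}$ for every $\xi$. In particular $\sigma(A)$ is not empty.
\end{theorem}
\begin{proof}
Clearly $\xi\cdot p$ is in the spectrum of $A(\xi)$ for $p\in\sigma(A)$. For the converse we may assume $\xi=e_1$. Let $p_1$ be in the spectrum of $A_1$. The states $\varphi$ of $C^*(A)$ with $\varphi((A_1-p_1)^2)=0$ form a nonempty compact set $F_1$. For $k\geq2$ let $p_k$ be the maximum of $\varphi(A_k)$ on $F_{k-1}$, and let $F_k$ be the subset on which it is attained.

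Pass to the GNS representation of a state in $F_n$, with cyclic vector $u$. Put $H_1=\ker(A_1-p_1)$, and let $H_k$ be the eigenspace for $p_k$ of the compression of $A_k$ to $H_{k-1}$. By induction, unit vectors of $H_k$ give states in $F_k$, and $u\in H_k$. Indeed the compression is at most $p_k$, while $\la A_ku,u\ra=p_k$. By Remark \ref{inherit} we can apply Lemma \ref{atoms}(a) $n-1$ times, and we get $\mu_{u,u}(\{p\})=1$. By Lemma \ref{atoms}(b), $p\in\sigma(A)$.
\end{proof}

\begin{theorem}\label{trace}
If a bounded system has a joint spectral measure, then the $A_j$ commute in the GNS representation of every tracial state of $C^*(A)$. In particular they commute if they lie in a finite von Neumann algebra.
\end{theorem}
\begin{proof}
By Remark \ref{inherit} it is enough to treat a pair $(X,B)$ in a von Neumann algebra $\mathcal N$ with a faithful normal tracial state $\tau$. By the mean ergodic theorem, the averages (\ref{mean}) converge in $L^2(\tau)$ to a self-adjoint $B_\infty\in\mathcal N$ which commutes with $X$. We must show that $B=B_\infty$.

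Suppose that $\tau((B-B_\infty)^2)=2\varepsilon>0$. Choose $R_k\to\infty$ such that
$$
\sum_kk\,\tau((B_{R_k}-B_\infty)^2)\leq\varepsilon.
$$
Partition the plane into squares of side $\delta$, and let $q$ run over the corresponding nonzero spectral projections of the commuting pair $(X,B_\infty)$. Since $\tau$ is a trace, it is a convex combination of the states $y\mapsto\tau(qyq)/\tau(q)$. One of them, say $\varphi_\delta$, therefore satisfies
$$
4\|B\|^2\geq\varphi_\delta((B-B_\infty)^2)\geq\varepsilon+\sum_kk\,\varphi_\delta((B_{R_k}-B_\infty)^2).
$$
Take a weak$^*$ limit point of $\varphi_\delta$ as $\delta\to0$, and pass to its GNS representation. For suitable real $\alpha,\beta$ the cyclic vector satisfies
$$
Xu=\alpha u,\qquad B_\infty u=\beta u,\qquad B_{R_k}u\to\beta u,\qquad\|Bu-\beta u\|^2\geq\varepsilon .
$$
By (\ref{ergodic}), $u$ is an eigenvector with eigenvalue $\beta$ of the compression of $B$ to $\ker(X-\alpha)$. Lemma \ref{atoms} gives first $\mu_{u,u}(\{(\alpha,\beta)\})=1$ and then $Bu=\beta u$, a contradiction.

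The last assertion follows because a finite von Neumann algebra has a separating family of tracial states.
\end{proof}

For a unit vector $\theta\in\rr^2$ we write $\theta^\perp=(-\theta_2,\theta_1)$.

\begin{definition}(The asymptotic groups)
A system with $n=2$ has asymptotic groups if, for every unit vector $\theta$, the strong limits
$$
W_\theta^\pm(s)=\lim_{t\to\pm\infty}U(-t\theta)\,U(t\theta+s\theta^\perp),\qquad s\in\rr,
$$
exist and form strongly continuous unitary groups which commute with all $U(t\theta)$.
\end{definition}

The proof of the next theorem uses thin strips through a common point. The same configuration gives the logarithmic lower bound for the Kakeya maximal function, see \cite{cordoba}.

\begin{theorem}\label{scatter}(Absence of scattering)
Suppose that a system with $n=2$ has asymptotic groups and a joint spectral measure, and let $v\in H$. Then, for almost every $\theta$, we have $W^+_\theta(s)v=W^-_\theta(s)v$ for all $s$.
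\end{theorem}
\begin{proof}
For fixed $\theta$ we use the coordinates $\eta=t\theta+s\theta^\perp$. The formula $V_\theta(\eta)=U(t\theta)W^+_\theta(s)$ defines a unitary representation of $\rr^2$, and
\begin{equation}\label{V}
U(-N\theta)U(N\theta+\eta)\to V_\theta(\eta)\quad\text{strongly as }N\to+\infty.
\end{equation}
In particular $V_\theta(\eta)$ is strongly measurable in $(\theta,\eta)$. For $g(x)=\int\gamma(\eta)e^{i\eta\cdot x}d\eta$ write $g[\theta]=\int\gamma(\eta)V_\theta(\eta)d\eta$.

The little Grothendieck theorem \cite[\S5]{pisier} says that for a bounded linear map $\Lambda:C(S)\to H$, with $S$ compact, there is a probability measure $\nu$ such that $\|\Lambda f\|^2\leq2\|\Lambda\|^2\int|f|^2d\nu$. Fix $w\in H$ and apply this to $\Lambda f=f(A)w$ on the one point compactification of $\rr^2$. Taking $f=e^{iN\theta\cdot x}g$ and using (\ref{V}), we get
$$
\|g[\theta]w\|^2\leq2C^2\|w\|^2\int|g|^2d\nu .
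$$
The measure $\nu$ does not depend on $\theta$. Hence, for a family $g_\theta$ depending measurably on $\theta$,
\begin{equation}\label{square}
\int\|g_\theta[\theta]w\|^2d\theta\leq2C^2\|w\|^2\sup_x\int|g_\theta(x)|^2d\theta .
\end{equation}

Let $L>1$, let $\beta$ be the derivative of $e^{-s^2}$, and put
$$
\gamma_\theta(\eta)=L^{-1/2}\,1_{[-2L,2L]}(t)\,\beta(s).
$$
The corresponding function is $g_\theta(x)=a(\theta\cdot x)\,b(\theta^\perp\cdot x)$, where $\int|a|^2=8\pi$ and $|b(y)|^2\leq c|y|$ with an absolute constant $c$. For $|x|=r$ it follows that
$$
\int|g_\theta(x)|^2d\theta\leq c\int_0^{2\pi}|a(r\cos\vartheta)|^2\,|r\sin\vartheta|\,d\vartheta\leq16\pi c .
$$
Let $m(\eta)=|\eta|^{-1}$ for $1\leq|\eta|\leq L$, and $m=0$ elsewhere. For $p\in\rr^2$ we apply (\ref{square}) to the translates $g_\theta(\cdot-p)$ and to the vector
$$
w_p=\int m(\eta)e^{-ip\cdot\eta}U(\eta)v\,d\eta .
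$$
With $k_\theta(\eta)=m(\eta)V_\theta(-\eta)U(\eta)v$ we have
$$
g_\theta(\cdot-p)[\theta]\,w_p=\int e^{-ip\cdot\zeta}\,V_\theta(\zeta)\,(\gamma_\theta*k_\theta)(\zeta)\,d\zeta .
$$
We integrate the resulting inequality over $p$ and use Plancherel's theorem on both sides. Since $\int m^2=2\pi\log L$, this gives
$$
\iint\|(\gamma_\theta*k_\theta)(\zeta)\|^2d\zeta\,d\theta\leq C'\log L,
$$
with $C'$ independent of $L$. Put $G_\theta(s)=\int k_\theta(t\theta+s\theta^\perp)\,dt$. For $|t|\leq L$ we have
$$
(\gamma_\theta*k_\theta)(t\theta+s\theta^\perp)=L^{-1/2}(\beta*G_\theta)(s),
$$
and therefore
\begin{equation}\label{log}
2\iint\|(\beta*G_\theta)(s)\|^2ds\,d\theta\leq C'\log L .
\end{equation}

We have $\|G_\theta(s)\|\leq(2+2\log L)\|v\|$. Moreover $V_\theta(-\eta)U(\eta)v$ tends to $W_\theta^+(-s)W_\theta^\pm(s)v$ as $t\to\pm\infty$. Hence, as $L\to\infty$,
$$
\frac{G_\theta(s)}{\log L}\to v+F_\theta(s),\qquad F_\theta(s)=W^+_\theta(-s)W^-_\theta(s)v .
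$$
Divide (\ref{log}) by $(\log L)^2$. Dominated convergence and Fatou's lemma show that $\beta*F_\theta=0$ for almost every $\theta$. For such $\theta$ the convolution of $F_\theta$ with the Gaussian is constant. As $F_\theta$ is bounded and continuous, it is itself constant, and so $F_\theta(s)=F_\theta(0)=v$.
\end{proof}

\begin{corollary}\label{semi}
If a bounded pair has a joint spectral measure and $i[A_1,A_2]$ is semidefinite, then $A_1$ and $A_2$ commute.
\end{corollary}
\begin{proof}
The bounded function $B(t)=U(-t\theta)A(\theta^\perp)U(t\theta)$ has derivative $-U(-t\theta)\,i[A_1,A_2]\,U(t\theta)$, so it is monotone. Its strong limits $B^\pm$ at $\pm\infty$ exist and commute with $U(t\theta)$. By Lemma \ref{aver} the asymptotic groups exist and equal $e^{isB^\pm}$. Given $v$, Theorem \ref{scatter} provides a $\theta$ with $B^+v=B^-v$. Then $\la B(t)v,v\ra$ is constant, and so $\la[A_1,A_2]v,v\ra=0$.
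\end{proof}

\begin{example}{\rm
1. Two free semicircular operators have no joint spectral measure, by Theorem \ref{trace}.
\par\noindent
2. The real and imaginary parts of the unilateral shift have none, by Corollary \ref{semi}, although their commutator has rank one.}
\end{example}

\section{Functional calculus}

We return to the domain $\Omega$ and the space $\cH$ of Section 3.

\begin{definition}
For a bounded Borel function $f$ on $\Omega$, let $\Phi(f)$ be the operator on $\cH$ given by
$$
\la\Phi(f)u,u'\ra=\int_\Omega f\rho_{u,u'}\,dx .
$$
We put $A_j=\Phi(x_j)$ for $j=1,\dots,n$.
\end{definition}

By Theorem \ref{L1} these operators are bounded, and the $A_j$ are self-adjoint. We write $M_f$ for multiplication by $f$.

\begin{theorem}\label{main}(A spectral theorem for noncommuting operators)
The system $A=(A_1,\dots,A_n)$ has the following properties.
\begin{itemize}
\item[(I)] It has a joint spectral measure with support $\overline\Omega$. For bounded Borel $f$ we have $f(A)=\Phi(f)$ and
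$$
\|f(A)\|\leq(4+2c_\Omega)\sup_\Omega|f| .
$$
If $\Omega$ is convex the constant is at most $8$, for every $n$.
\item[(II)] $A(\xi)$ and $A(\eta)$ commute only if $\xi$ and $\eta$ are linearly dependent.
\item[(III)] There are $m$ and bounded operators $V,W:\cH\to L^2(\Omega;\cc^m)$ such that $f(A)=W^*M_fV$ for all $f$. Hence the calculus is completely bounded.
\item[(IV)] For $f,g\in C(\overline\Omega)$ the operator $(fg)(A)-f(A)g(A)$ is compact, and the essential spectrum of $f(A)$ is $f(\overline\Omega)$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{marginal} with $g(s)=s$ gives $A(\theta)=\Gamma_\theta^*M_{\theta\cdot x}\Gamma_\theta$ for each unit vector $\theta$. Since $\Gamma_\theta$ is unitary, the same theorem with $g(s)=e^{its}$ gives
$$
e^{itA(\theta)}=\Gamma_\theta^*M_{e^{it\theta\cdot x}}\Gamma_\theta=\Phi(e^{it\theta\cdot x}).
$$
So Proposition \ref{equiv}(b) holds with $d\mu_{u,u'}=\rho_{u,u'}\,dx$. The estimate is Theorem \ref{L1}. The support is all of $\overline\Omega$ because $\rho_{u,u}=1$ for $u=(1,0)$. This proves (I).

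Suppose that $A(\xi)$ and $A(\eta)$ commute, with $\xi,\eta$ independent. By Remark \ref{inherit}, the projection of $E$ onto their span is projection valued, hence positive. This contradicts Proposition \ref{negative} and proves (II).

By (\ref{rho}) and (\ref{expand}), $\rho_{u,u'}(x)$ is a finite sum of terms $\la(V_ku)(x),(W_ku')(x)\ra$, where $V_k,W_k:\cH\to L^2$ are bounded. This is (III).

For (IV) we use the unitary operator $\Gamma(\phi,v)=\phi+Dv$. Let $f$ be a polynomial. By (\ref{DD}) and integration by parts,
\begin{align*}
\la(\Phi(f)-\Gamma^*M_f\Gamma)u,u'\ra={}&-2\sum_{j<k}\int fQ_{jk}\\
&+\sum_j\int\pp_jf\,\big(\la\phi e_j-e_j\phi,w\ra+\la v,\psi e_j-e_j\psi\ra\big).
\end{align*}
In the first sum we use (\ref{null}) to move one derivative onto $f$. Then every term contains $v$ or $w$ without a derivative. The embedding of $H_0^1$ in $L^2$ is compact, so $\Phi(f)-\Gamma^*M_f\Gamma$ is compact. By (I) and uniform approximation this holds for all $f\in C(\overline\Omega)$, and (IV) follows.
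\end{proof}

\begin{remark}{\rm
Take $n=4$ and let $\Omega$ be the unit ball. The pairs $(\phi,v)$ with values in the real Clifford algebra form a real Hilbert space $\cH_\rr$, which is invariant under $f(A)$ for real $f$. On the two-sided quaternionic space $\cH_\rr\otimes\hh$ consider
$$
T=A_1+iA_2+jA_3+kA_4 .
$$
No two of its components commute. Applying $\Phi$ to the four real components of $f$, we obtain a bounded right linear operator for every bounded Borel function $f:\Omega\to\hh$. If $f(q)=\sum q^ma_m$ has radius of convergence greater than $\|T\|$, then by (IV) this operator differs by a compact operator from the operator $f(T)=\sum T^ma_m$ of \cite{cgss}.}
\end{remark}

We next consider a class of unbounded systems for which the problem can be solved completely. Let $\cE$ be a smooth Hermitian vector bundle of finite rank over the sphere $S^{n-1}$, with a smooth unitary connection $\nabla$. If $p,q$ are not antipodal, let $h(p,q)$ be the parallel transport from $q$ to $p$ along the shorter arc of a great circle. Pull back $\cE$, $\nabla$ and $h$ to $\rr^n\setminus\{0\}$ by the radial projection. On $L^2(\rr^n;\cE)$ put
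\begin{equation}\label{U}
(U(\xi)u)(p)=h(p,p+\xi)\,u(p+\xi).
\end{equation}
A line which misses the origin projects onto an open meridian, that is, half of a great circle. Hence $t\mapsto U(t\xi)$ is a unitary group. It is strongly continuous by dominated convergence.

On $C_c^\infty(\rr^n\setminus\{0\};\cE)$ its generator is $A(\xi)=-i\nabla_\xi$. This space is a core, because the sections in it which are supported off the line $\rr\xi$ form a dense invariant subspace. We call $A$ the system of $\nabla$. The commutator of $A(\xi)$ and $A(\eta)$ is minus the curvature evaluated at $(\xi,\eta)$.

\begin{theorem}\label{gauge}
The system of $\nabla$ has a joint spectral measure if and only if, for every $p\in S^{n-1}$, the parallel transport from $-p$ to $p$ is the same along all meridians.
\end{theorem}
\begin{proof}
Assume the condition, and call the common transport $S(p)$. It is smooth in $p$, since locally a meridian can be chosen smoothly. For $q\neq\pm p$ we have $h(p,q)=S(p)h(-p,q)$. So $h$ extends smoothly to $S^{n-1}\times S^{n-1}$.

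Embed $\cE$ isometrically in a trivial bundle, so that $h$ becomes a matrix function. Extend this function from $S^{n-1}\times S^{n-1}$ to a smooth periodic function on $\rr^{2n}$. Its Fourier series gives, for $p,q$ on the sphere,
$$
h(p,q)=\sum_\nu a_\nu(p)b_\nu(q),\qquad\sum_\nu\|a_\nu\|_\infty\|b_\nu\|_\infty<\infty .
$$
Regard $a_\nu,b_\nu$ as homogeneous functions of degree zero. Then
$$
\la U(\xi)u,u'\ra=\sum_\nu\la(b_\nu u)(\cdot+\xi),\,a_\nu^*u'\ra .
$$
By Plancherel's theorem the term with index $\nu$ is the Fourier transform of a measure of total variation at most $\|a_\nu\|_\infty\|b_\nu\|_\infty\|u\|\|u'\|$. So Proposition \ref{equiv}(b) holds.

Conversely, suppose that there is a joint spectral measure. Restrict the system to a plane, and let $\theta,\theta^\perp$ be an orthonormal basis of it. The operator $U(-t\theta)U(t\theta+s\theta^\perp)$ sends $u$ to
$$
p\mapsto h(p,p-t\theta)\,h(p-t\theta,p+s\theta^\perp)\,u(p+s\theta^\perp).
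$$
By dominated convergence it has the strong limits
$$
(W_\theta^\pm(s)u)(p)=h(p,\mp\theta)\,h(\mp\theta,p+s\theta^\perp)\,u(p+s\theta^\perp).
$$
Multiplication by $h(\mp\theta,\cdot)$ conjugates both $W_\theta^\pm(s)$ and $U(t\theta)$ to translations. So the asymptotic groups exist.

The space is separable, and Theorem \ref{scatter} gives $W_\theta^+=W_\theta^-$ for almost every $\theta$ in the plane. This equality says that $S_\theta(p)=h(\theta,p)h(p,-\theta)$ satisfies
$$
S_\theta(p+s\theta^\perp)=S_\theta(p)
$$
whenever both points lie off $\rr\theta$. By continuity it holds for every $\theta$ in the plane, and the plane is arbitrary. Thus $S_\theta$ is constant on the nonzero vectors orthogonal to $\theta$. Since $S_\theta(p)$ is the transport from $-\theta$ to $\theta$ along the meridian through $p$, the condition holds.
\end{proof}

The condition makes the holonomy of every great circle trivial. Connections with trivial holonomy along all closed geodesics are called transparent, see \cite{paternain}.

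\begin{example}{\rm
Identify $\rr^3$ with the imaginary quaternions, and $S^2$ with the sphere $\mathbb S$ of imaginary units. For real $\kappa$ let
$$
\nabla=d+\kappa\,\alpha,\qquad\alpha=p^{-1}dp,
$$
act on $\hh\cong\cc^2$ by left multiplication. The operators (\ref{U}) are then right linear on $L^2(\rr^3;\hh)$. For $\kappa=1/2$ this is the quaternionic monopole of \cite{ej}.

The curvature is $\kappa(\kappa-1)\,\alpha\wedge\alpha$, so the system is commutative only for $\kappa=0,1$. A meridian has the form $p_0e^{tK}$, $0\leq t\leq\pi$, where $K\in\mathbb S$ is orthogonal to $p_0$. The transport along it is $e^{-\kappa\pi K}$. Therefore a joint spectral measure exists exactly when $\kappa$ is an integer.}
\end{example}

Our last result shows that the connections of Theorem \ref{gauge} are plentiful enough to approximate any pair. The proof adapts to block matrices the mirror symmetric Jacobi matrices used for perfect state transfer in spin chains, see \cite{kay}.

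\begin{theorem}\label{dense}(Density)
Let $B=(B_1,B_2)$ be any pair of bounded self-adjoint operators on a separable infinite dimensional Hilbert space $H$. There are systems $A^{(\ell)}$ on $H$, each with a joint spectral measure, such that $e^{iA^{(\ell)}(\xi)}\to e^{iB(\xi)}$ strongly for every $\xi\in\rr^2$.
\end{theorem}
\begin{proof}
It is enough to prove the following claim. For Hermitian $r\times r$ matrices $B_1,B_2$ and $\varepsilon>0$, there are a system $A$ with a joint spectral measure on a separable infinite dimensional space, and an isometry $\iota$ from $\cc^r$ into its common core, such that
\begin{equation}\label{claim}
\|A(\xi)\iota-\iota B(\xi)\|\leq\varepsilon|\xi|,\qquad\xi\in\rr^2 .
\end{equation}
Indeed, Duhamel's formula then gives $\|e^{iA(\xi)}\iota-\iota e^{iB(\xi)}\|\leq\varepsilon|\xi|$. Apply this with $\varepsilon=1/\ell$ to the compressions of the given pair to increasing finite dimensional subspaces with dense union. Extend each $\iota$ to a unitary operator defined on $H$, and use it to transfer $A$ to $H$. The exponentials of the compressions converge strongly to $e^{iB(\xi)}$, and the theorem follows.

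{\it Step 1: a block Jacobi matrix.} Fix $M\geq2$. Let $Z_1,\dots,Z_M$ be $r\times r$ matrices with $Z_M=Z_M^*$, and put $Z_{2M-k}=Z_k^*$. On $(\cc^r)^{2M}$ let $X$ be the block shift which maps the $k$-th summand to the next one by $Z_k$, and let $J=X+X^*$.

The reflection $R$ which exchanges the summands $k$ and $2M+1-k$ commutes with $J$. On the eigenspaces $R=\pm1$, $J$ acts as a block tridiagonal matrix $J_\pm$ on $(\cc^r)^M$. Its subdiagonal is $Z_1,\dots,Z_{M-1}$ and its diagonal is $0,\dots,0,\pm Z_M$. Conjugation by ${\rm diag}((-1)^k)$ takes $J_+$ to $-J_-$. Consequently, for $N>0$,
\begin{equation}\label{mirror}
e^{-i\pi NJ}=-iR\qquad\text{if the spectrum of $NJ_+$ lies in $\tfrac12+2\mathbb Z$.}
\end{equation}

{\it Step 2: choice of the blocks.} Let $\Psi$ send $(Z_1,\dots,Z_M)$ to the characteristic polynomial of $J_+$. This is a real polynomial map into the space of monic real polynomials of degree $Mr$. We show that its image has interior points.

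First let $r=1$ and let all $Z_k$ be positive. The polynomial is $P_M-Z_MP_{M-1}$, where
$$
P_0=1,\qquad P_1=t,\qquad P_{k+1}=tP_k-Z_k^2P_{k-1}.
$$
The monic polynomials $P_M$ and $P_{M-1}$ have opposite parity. So the characteristic polynomial determines both of them and $Z_M$, and then all $Z_k$ by the recurrence. By invariance of domain these polynomials fill an open set. Hence the spectra obtained contain a nonempty open set of real $M$-tuples. For general $r$ take diagonal blocks. Then $J_+$ is a direct sum of $r$ independent matrices of the kind just considered. We obtain a nonempty open set of $Mr$-tuples of distinct eigenvalues, and so an open set of polynomials.

By Sard's theorem $\Psi$ is a submersion at some point. Being polynomial, it is a submersion on a dense open set, where it is an open map. Moreover, any real eigenvalues can be moved into $N^{-1}(\frac12+2\mathbb Z)$ by changes of size at most $1/N$. We conclude that every nonempty open set of parameters contains, for all large $N$, a point at which the hypothesis of (\ref{mirror}) holds.

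{\it Step 3: a connection.} Regard the tangent bundle of $S^2$ as a complex line bundle, and let $\Lambda$ be its square root. Put
$$
\cE=\bigoplus_{k=1}^{2M}\Lambda^{2g_k}\otimes\cc^r,\qquad g_k=k-M-\tfrac12,
$$
and let $\nabla^0$ be the connection induced by the Levi-Civita connection. For a tangent vector $\zeta\in\Lambda^2$, let $X(\zeta)$ map the $k$-th summand to the next one by $\zeta\otimes Z_k$. We use the unitary connection
$$
\nabla_\zeta=\nabla^0_\zeta+iN\big(X(\zeta)+X(\zeta)^*\big).
$$
Along a meridian with unit speed, trivialize $\Lambda$ by a square root of the velocity. This frame is parallel for $\nabla^0$. So in this frame the transport of $\nabla$ from one end to the other is $e^{-i\pi NJ}$.

Suppose that the hypothesis of (\ref{mirror}) holds. Then this transport is $-iR$, which maps the summand of weight $g_k$ to the summand of weight $-g_k$. Now turn the meridian about its endpoints, so that the initial velocity is multiplied by $e^{i\vartheta}$. The final velocity is then multiplied by $e^{-i\vartheta}$. Thus the initial frame of weight $g_k$ and the final frame of weight $-g_k$ are both multiplied by $e^{ig_k\vartheta}$. The transport is therefore independent of the meridian. By Theorem \ref{gauge} the system of $\nabla$ has a joint spectral measure. So does its restriction $A$ to the plane $\xi_3=0$.

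{\it Step 4: approximation.} Put $Z=(B_1-iB_2)/2$ and $\zeta=\xi_1+i\xi_2$, so that $B(\xi)=\zeta Z+\bar\zeta Z^*$. Define an isometry $\iota_0:\cc^r\to(\cc^r)^{2M}$ by
$$
\iota_0a=M^{-1/2}(a,\dots,a,0,\dots,0),
$$
with $M$ copies of $a$. For the parameters $(Z,\dots,Z,0)$, both $X\iota_0-\iota_0Z$ and $X^*\iota_0-\iota_0Z^*$ have norm $M^{-1/2}\|Z\|$. Choose $M$ large. Then on a bounded neighbourhood $\mathcal O$ of these parameters we have
$$
\|(\zeta X+\bar\zeta X^*)\iota_0-\iota_0B(\xi)\|\leq\varepsilon|\xi|/3 .
$$
Choose also $\chi\in C_c^\infty(\rr^3)$ with $\|\chi\|_{L^2}=1$ and $\|\nabla\chi\|_{L^2}\leq\varepsilon/3$.

Near the north pole fix a smooth unit section of $\Lambda$ whose square at the pole is the first coordinate vector. It trivializes $\cE$ there. Let $p_N=(0,0,N)$. On $p_N+{\rm supp}\,\chi$ the differential of the radial projection sends $(\xi_1,\xi_2,0)$ to $N^{-1}\zeta+O(N^{-2}|\xi|)$. Hence on this set
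$$
A(\xi)=-i\pp_\xi+\zeta X+\bar\zeta X^*+O(|\xi|/N).
$$
The error is a multiplication operator, and the bound is uniform on $\mathcal O$. Take $N$ so large that the error is at most $\varepsilon|\xi|/3$ and that Step 2 provides suitable parameters in $\mathcal O$. Then $\iota a=\chi(\cdot-p_N)\,\iota_0a$ satisfies (\ref{claim}).
\end{proof}

\end{document}
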